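# The scaling exponent of polar codes on every erasure channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an erasure channel, polar codes are governed by random compositions of the maps $z^2$ and $2z-z^2$. Each endpoint of $[0,1]$ is superattracting for one map and repelling for the other, as in systems with critical intermittency. We prove that the fraction of unpolarized channels has an exact exponential rate of decay, and that this rate is the same for every erasure probability. Hence the scaling exponent of polar codes exists on every erasure channel. We also determine the trade-off between error probability and gap to capacity. The main step is an entropy formula for all stationary Markov chains driven by the two maps.

## 1. Introduction

Polarization is the tendency of a recursively built family of communication channels to split into almost perfect and almost useless ones. Arıkan [1] discovered it and used it to construct polar codes. For the binary erasure channel with erasure probability $z\in(0,1)$ it is described by a random interval map: $Z_0=z$ and, independently for each $n$,
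$$Z_{n+1}=\begin{cases}t_0(Z_n)=Z_n^2,&\text{with probability }1/2,\\ t_1(Z_n)=2Z_n-Z_n^2,&\text{with probability }1/2.\end{cases}$$
The process converges to $0$ or $1$. The performance of codes of length $N=2^n$ depends on the decay of
$$p_n(z,a,b)=\mathbb P(Z_n\in[a,b]),\qquad 0<a<b<1.$$

Korada, Montanari, Telatar and Urbanke [2] found numerically that $p_n$ behaves like $N^{-1/\mu}$ with $\mu\approx3.627$. The number $\mu$ is called the *scaling exponent*. Hassani, Alishahi and Urbanke [3, Questions 1 and 4] asked for the limit of $\frac1n\log p_n$, for its dependence on the channel and on $a,b$, and for the resulting relation between length and rate. The bounds $3.579$ from [3] and $3.639$ from [4] enclose the numerical value. They leave open whether the limit exists for a given channel, such as $z=1/2$, and whether it depends on $z$.

Our starting point is the work of Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers [6] on critical intermittency. In their systems a block of superattracting maps multiplies the logarithmic distance to a common fixed point, and repulsion undoes this by a bounded amount per step. The Koebe principle controls distortion however long the excursion is. Orbits of $Z_n$ that remain unpolarized make excursions of exactly this kind. There is one further difficulty: the inverse branches overlap heavily, and exceptional starting points could be covered by far too many or far too few of them.

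We show that no such points exist. Let $\rho$ be the spectral radius on $C[0,1]$ of
$$\mathcal LF(z)=\frac{1+\sqrt z}{4}F(\sqrt z)+\frac{1+\sqrt{1-z}}{4}F(1-\sqrt{1-z}),$$
and put $\mu=-1/\log\rho$. Here and below $\log$ has base $2$.

**Theorem 1.1.** *For every $z\in(0,1)$ and all $0<a<b<1$,*
$$\lim_{n\to\infty}p_n(z,a,b)^{1/n}=\rho .$$
*The convergence is uniform for $z$ in compact subsets of $(0,1)$.*

To state the consequence for codes, recall their description from [1]. The $N$ independent erasure indicators pass through $n$ layers of gates $(e,e')\mapsto(e\wedge e',e\vee e')$. The output labelled $w\in\{0,1\}^n$ equals $1$ with probability $t_w(z)=t_{w_n}\circ\dots\circ t_{w_1}(z)$. A code is a set $A$ of labels, with rate $|A|/N$. Successive cancellation decoding fails if some output in $A$ equals $1$. Let $R_n(z,p)$ be the largest rate with failure probability at most $p$. The capacity is $1-z$.

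The part played in [6] by the mean critical order $\sum p_b\ell_b$ is played here by
$$\theta(t)=\tfrac12(1+2^{-t}).$$
Define $\gamma>0$ by $\theta(\gamma)=\rho$.

**Theorem 1.2.** *Let $z\in(0,1)$.*

1. *For every $p\in(0,1)$ we have $1-z-R_n(z,p)=N^{-1/\mu+o(1)}$.*
2. *For $0<\kappa<1/2$ we have $1-z-R_n(z,e^{-N^\kappa})=N^{-E(\kappa)+o(1)}$, where*
$$E(\kappa)=\max_{0\le t\le\gamma}\big(-\log\theta(t)-\kappa t\big).$$

The second regime was introduced for polar codes in [4]. Wang and Duursma [5] showed that such a curve is achievable, given a bound on the scaling exponent.

Both theorems rest on a rigidity statement. Let $T_w$ be the map $t_w$ in the coordinate $x=\ln\frac z{1-z}$. A *stationary chain of step $L$* is a stationary sequence $(x_k,w_k)_{k\in\mathbb Z}$ in $\mathbb R\times\{0,1\}^L$ such that $x_k=T_{w_k}x_{k-1}$, and the law of $w_{k+1}$ given the past depends only on $x_k$. Let $h$ be the entropy rate of $(w_k)$, and put
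$$\beta=H(w_1\mid x_0),\qquad \chi=\mathbb E\log T_{w_1}'(x_0)>0 .$$

**Theorem 1.3.** *If an ergodic stationary chain has $\beta>0$, then $x_0$ has no atoms and $h=\beta+\chi$.*

This is a dimension formula in the line of Hochman's theorem [7]. The closest results are those of Jordan and Rapaport [9], who treat ergodic measures for affine maps using Shmerkin's work [10], and of Rapaport [11], who treats Bernoulli measures for analytic contractions. We need nonlinear, non-uniformly contracting maps and arbitrary measurable transition probabilities.

Several tools are borrowed. Section 3 uses the projection entropy of Feng and Hu [8] and Hochman's inverse theorem, and recovers a map from its values at several points as in [12]. Lemma 2.3 is a separation property of the kind studied in [13]. Lemma 4.1 is a simple case of Dolgopyat's method [14], which was adapted to overlaps in [15, 16]. Extracting many convolution factors at one scale is an idea of Varjú [17].

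Section 2 collects estimates on the two maps. Theorem 1.3 is proved in Section 3 and Theorem 1.1 in Section 4. Section 5 contains the proof of Theorem 1.2 and says what remains open.

## 2. Preliminaries

### 2.1. Words and distortion

Put $S_w=T_w^{-1}$, so that $S_{uv}=S_u\circ S_v$. Let $W=[-1,1]$, $\|f\|=\max_W|f|$ and
$$\mathcal N_n(x)=\#\{w\in\{0,1\}^n:T_wx\in W\}.$$
The letters $c,C$ denote positive constants that may change from line to line.

We have $T_0'=2/(1+z)$ and $T_1(x)=-T_0(-x)$. Thus $1<T_i'<2$ and $|T_i(0)|=\ln3$. For $x\le0$,
$$2x-\ln3\le T_0x\le2x,\qquad x\le T_1x\le x+\ln3. \tag{2.1}$$
Also $T_{01}'=4/((1+z)(2-z^2))\ge3/2$, and likewise for $T_{10}$. So a word with $r$ runs of equal letters satisfies
$$T_w'\ge(3/2)^{\lfloor r/2\rfloor}. \tag{2.2}$$

Write $\Xi_w=S_w''/S_w'$. Then $S_0'=(1+\sqrt z)/2$, $\Xi_0=\sqrt z(1-\sqrt z)/2$ and $\Xi_{uv}=(\Xi_u\circ S_v)S_v'+\Xi_v$. By induction $|\Xi_w|\le1-S_w'$, so
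$$S_w'(x)\le e^{|x-y|}S_w'(y). \tag{2.3}$$
The inverse branches of $t_0,t_1$ preserve $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$. Hence each $S_w$ is univalent on the strip $|\operatorname{Im}x|<\pi$. By the Koebe distortion theorem, the functions $S_w'/S_w'(0)$ are locally uniformly bounded there.

### 2.2. Excursions

One long excursion can steer any point into any interval.

**Lemma 2.1.** *Let $K\subset\mathbb R$ be compact and $J$ an open interval. For all large $k$, every $x\in K$ has a word $w$ of length $k$ with $T_wx\in J$.*

*Proof.* Use the depth $Y=-\log(-\ln(1-z))$ as coordinate, and assume that $J$ has length $\delta<1$ in it. The letter $1$ acts by $Y\mapsto Y-1$. The letter $0$ acts by $Y\mapsto2Y+\phi(Y)$, where $\phi(Y)\sim2^{-Y}/\ln2$ as $Y\to\infty$.

Let $n$ be large. Apply $O(\log n)$ zeros to reach $Y_0\in[2n,5n]$. Then apply $n$ more zeros, using ones to lower the depth to a chosen value $Y_j$ before the $j$th of them. Modulo $1$, the final depth is
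$$2^nY_0+\sum_{j=1}^n2^{n-j}\phi(Y_j).$$
Choose $Y_j=n+O(1)$ with $2^{n-j}\phi(Y_j)\in[\delta/9,\delta/3]$ until the partial sum lies in the middle third of $J$ modulo $1$. This takes at most $9/\delta+1$ terms. Choose the remaining $Y_j$ in $[1.2n,1.2n+1)$; they contribute $o(1)$. Finish with the ones needed to enter $J$. The word has length $1.2n^2+O(n)$.

At each of the remaining zeros we may replace $10$ by $011$, up to $n/2$ times. Each replacement adds one letter and would leave the endpoint unchanged if $\phi$ vanished. Together they move it by $O(n2^{-0.2n})$. So every length in $[1.3n^2,1.6n^2]$ occurs. ∎

The next lemma says that orbits far from the centre do not determine $\rho$.

**Lemma 2.2.** *We have $\sqrt e/2\le\rho<1$. For some $R$, the sums*
$$\Sigma_n=\sum_{|w|=n,\ |S_w(0)|\le R}S_w'(0)$$
*satisfy $\limsup\Sigma_n^{1/n}=2\rho$.*

*Proof.* We have $\mathcal L^n1=2^{-n}\sum_wS_w'$ and $\max\mathcal L1<1$. Since $t_0'+t_1'=2$, the measure $dz$ is stationary for the random inverse branches. Jensen's inequality gives
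$$\ln\rho\ge\int_0^1\ln\tfrac{1+\sqrt z}2\,dz=\tfrac12-\ln2,$$
so $\rho>0.82$. Outside a compact set $K\subset\mathbb R$ we have $\mathcal L1\le0.8$. Cut each backward orbit at its first and last visit to $K$. By (2.3), for large $R$,
$$\max\mathcal L^n1\le C(n+1)\sum_{k\le n}0.8^{\,n-k}2^{-k}\Sigma_k .$$
Since also $\Sigma_n\le2^n\max\mathcal L^n1$, the lemma follows. ∎

### 2.3. Separation of branches

**Lemma 2.3.** *If $u,u'$ end in different letters, then $\|S_u-S_{u'}\|\ge c\max\{S_u'(0),S_{u'}'(0)\}$.*

*Proof.* We first show that the polynomials
$$\zeta\mapsto t_w\big(z+S_w'(0)\,z(1-z)\zeta\big),\qquad\text{where }t_w(z)=\tfrac12, \tag{2.4}$$
are uniformly bounded on each disc $|\zeta|\le R$.

Give a complex perturbation $\delta$ of $z$ the size $a=|\delta|/(z(1-z))$. A run of zeros is a map $z^q$, with derivative $D=q(1-z)/(1-z^q)$ in the coordinate $x$. It produces a perturbation of size at most
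$$\frac{e^{q(1-z)a}-1}{1-z^q}\le Dae^{Da}.$$
Runs of ones are symmetric. Let $D_i$ be the derivative of the last $i$ runs, $a_i$ the size just before them, and $b_i=a_iD_i$. The initial value of $b_i$ is at most $R$, and $b_{i-1}\le b_i\exp(b_i/D_{i-1})$. By (2.2), $b_i\le2R$ as long as $i\ge i_0(R)$. Hence $b_0\le C(R)$, as claimed.

Suppose the lemma fails along a sequence of pairs, with $u$ ending in $0$ and $u'$ in $1$. After adding a common prefix and passing to a subsequence, $u$ has length at least three and its last three letters are fixed. By (2.3), $S_u'(0)\asymp S_{u'}'(0)$.

Compose both $t_u$ and $t_{u'}$ with the affine map used for $u$ in (2.4). Along a subsequence they converge to entire functions. Their real inverses on $W$ differ by $o(1)$, so the limits are the same non-constant function $E$. As $t_0,t_1$ are proper, we get entire functions with
$$E=E_1^2=1-(1-G)^2,\qquad E_1=t_i(E_2),\qquad E_2=t_j(E_3).$$

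By Nevanlinna's theorem [18, Chapter 2], a non-constant entire function has at most two finite values with no simple preimage. Since $E_1^2-1=-(1-G)^2$, both $1$ and $-1$ are such values of $E_1$. If $i=0$, then $0$ is a third. If $i=1$, then $E_1+1=2-(1-E_2)^2$, so $1\pm\sqrt2$ are such values of $E_2$, and the critical value of $t_j$ is a third. Both cases are impossible. ∎

**Lemma 2.4.** *For each $R\ge1$ there are $d$ and $C$ with the following property. Let $u,u'$ end in different letters, let $|S_v(0)|\le R$, and put $f=S_{uv}-S_{u'v}$. Then:*

1. *$\|f\|\ge C^{-1}S_u'(0)S_v'(0)^d$ and $\|f'\|\le C\|f\|$;*
2. *the set $\{y\in[-R,R]:|f(y)|\le\varepsilon\|f\|\}$ is covered by $d$ intervals of length $C\varepsilon^{1/d}$.*

*Proof.* By Lemma 2.3 and Koebe's theorem, the functions $g=(S_u-S_{u'})/\|S_u-S_{u'}\|$ are locally uniformly bounded on the strip, and no limit of them vanishes identically. So they have at most $d$ zeros in a fixed rectangle around $[-2R,2R]$.

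Write $g=PG$, with $P$ the monic polynomial having these zeros. The maximum principle and Harnack's inequality give $|G|\asymp1$ and $|G'|\le C$ on $[-2R,2R]$. Put $\sigma=S_v'(0)$. The interval $S_vW$ has length comparable to $\sigma$. On it, $\max|P|\ge c\sigma^d$ and $\max|P'|\le C\sigma^{-1}\max|P|$, which gives (1).

If $|y|\le R$ and $S_vy$ is at distance at least $\delta\sigma$ from every zero, with $\delta\le1$, then $\|f\|\le C\delta^{-d}|f(y)|$. This gives (2). ∎

Call $z\in(0,1)$ *periodic* if $t_w(z)=z$ for some non-empty word $w$.

**Lemma 2.5.** *If $a$ and $b$ are periodic, then $t_0(a)\ne t_1(b)$.*

*Proof.* Extend the $2$-adic absolute value $|\cdot|_2$ to $\mathbb R$. Both maps increase $|z|_2$ if $|z|_2>1$, and decrease it if $0<|z|_2<1$. The same holds for $1-z$. So periodic points have $|z|_2=|1-z|_2=1$. For such points,
$$|t_i(x)-t_j(y)-(x-y)^2|_2\le\tfrac12 .$$

Suppose $t_0(a)=t_1(b)$. Follow $a=a_0$ and $b=b_0$ backwards around their cycles. The inequality gives $|a_k-b_k|_2<1$ for all $k$. The maximum $m<1$ of these finitely many numbers satisfies $m\le\max(m^2,\frac12)$. Hence $|a-b|_2\le\frac12$ and $|a^2-b^2|_2\le\frac14$. But $a^2-b^2=2b(1-b)$ has absolute value $\frac12$. ∎

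## 3. Entropy of stationary chains

Fix an ergodic stationary chain of step $L$ with $\beta>0$. Let $\pi$ be the law of $x_0$, and write $w=w_1\cdots w_n$ and $\mathcal P_n=\sigma(w_k:k\le n)$. Since $H(w\mid x_0)=\beta n$, the number
$$\alpha=(h-\beta)/\chi$$
is non-negative. We must show that $\alpha=1$.

Let $[x]_s$ denote the first $\lfloor s\rfloor$ binary digits of the fractional part of $x$. We often use Fano's inequality in the following form. If $X$ takes $2^{O(n)}$ values, and with probability $1-o(1)$ lies in a set of size $2^{o(n)}$ determined by $Y$, then $H(X\mid Y)=o(n)$.

### 3.1. Entropy at small scales

By the ergodic theorem and (2.3), with probability $1-o(1)$,
$$S_w'(0)=2^{-\chi n+o(n)},\qquad|x_0-S_w(0)|\le2^{-\chi n+o(n)}. \tag{3.1}$$
So $x_0$ is a function of $w_1,w_2,\dots$, and the Markov property gives $h=H(w_1\mid x_1)$. By the Shannon–McMillan–Breiman and Birkhoff theorems, almost surely
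$$\mathbb P(w)=2^{-hn+o(n)},\quad\mathbb P(w\mid x_n)=2^{-hn+o(n)},\quad\mathbb P(w\mid x_0)=2^{-\beta n+o(n)}. \tag{3.2}$$

**Lemma 3.1.**

1. *$H(w\mid[x_0]_{\chi n})=\beta n+o(n)$.*
2. *Some union of $2^{\alpha s+o(s)}$ intervals of length $2^{-s}$ has $\pi$-measure $1-o(1)$.*
3. *Both $H([x_0]_s)$ and $H([x_0]_s\mid\mathcal P_0)$ equal $\alpha s+o(s)$. In particular $\alpha\le1$.*
4. *If $\varepsilon>0$ and $B_s$ is a $\mathcal P_0$-measurable union of at most $2^{(\alpha-\varepsilon)s}$ intervals of length $2^{-s}$, then $\mathbb P(x_0\in B_s)\to0$.*
5. *With $\iota(s,k)=-\log\mathbb P([x_0]_{s+k}\mid[x_0]_s)$,*
$$\lim_{k\to\infty}\limsup_{S\to\infty}\frac1S\sum_{s<S}\mathbb E\Big|\frac{\iota(s,k)}k-\alpha\Big|=0 .$$

*Proof.* (1) The lower bound is clear. Choose a uniformly continuous kernel $\tilde p$, bounded away from zero, with $-\mathbb E\log\tilde p(w_1\mid x_0)\le\beta+\varepsilon$. Let $\tilde x$ be $x_0$ truncated to $\chi n$ digits if $|x_0|\le n$, and $0$ otherwise. For $k\le(1-\varepsilon)n$, the point $T_{w_1\cdots w_k}\tilde x$ is $o(1)$-close to $x_k$ with probability $1-o(1)$. Predicting with $\tilde p$ gives $H(w_{k+1}\mid\tilde x,w_1,\dots,w_k)\le\beta+2\varepsilon$. Now sum over $k$ and let $\varepsilon\to0$.

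(2) Take $n=\lceil s/\chi\rceil$. There are $2^{hn+o(n)}$ typical words. By (3.1) and (3.2), most points $x_0$ are within $2^{-s+o(s)}$ of $S_w(0)$ for at least $2^{\beta n-o(n)}$ of them. Double counting gives the claim.

(3) The upper bounds follow from (2). For the lower bounds, use (1) and
$$H([x_0]_s\mid\mathcal P_0)\ge H(w\mid\mathcal P_0)-H(w\mid[x_0]_s)=(h-\beta)n+o(n).$$

(4) By (2), $H([x_0]_s\mid\mathcal P_0)\le\alpha s-\varepsilon s\,\mathbb P(x_0\in B_s)+o(s)$. Compare this with (3).

(5) By (3), the average of $\mathbb E\,\iota(s,k)/k$ over $s$ tends to $\alpha$. So it suffices to show that the event $\iota(s,k)<(\alpha-\varepsilon)k$ is rare on average.

Let $\tau(s)$ be the first $n$ with $S_w'(0)\le2^{-s}$. At that time $S_w'(0)\asymp2^{-s}$, so each $n$ equals $\tau(s)$ for boundedly many $s$. Also $\tau(S)\le2S/\chi$ with probability $1-o(1)$. If $\tau(s)=n$ and $|x_n|\le R$, the event confines $x_n$ to a $\mathcal P_n$-measurable union of $C_R2^{(\alpha-\varepsilon)k}$ intervals of length $2^{-k}$. Apply (4) and stationarity, sum over $n\le2S/\chi$, and let $k$ and then $R$ tend to infinity. ∎

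Define the *label* of a trajectory of length $n$ as the list of pairs $(k,w_k)$ with $|x_k|>R$. Fix $R$ so large that $\pi(|x|>R)<\beta/(10L)$ and that, almost surely for large $n$, the label lies in a fixed set of at most $2^{\beta n/10}$ *common* labels. The ergodic theorem allows this.

Suppose two trajectories end in $[-R,R]$, have the same label, and have different words $w\ne w'$. At the last index $k$ with $w_k\neq w'_k$ we have $|x_k|\le R$, so Lemma 2.4 applies. It gives integers $d$ and $C_1\ge L$ such that
$$\max_i|S_w(y_i)-S_{w'}(y_i)|\ge2^{-C_1(s+n)} \tag{3.3}$$
whenever $y_0,\dots,y_d\in[-R,R]$ are $2^{-s}$-separated.

### 3.2. The case $\alpha=0$

**Proposition 3.1.** *The measure $\pi$ has no atoms, and $\alpha>0$.*

*Proof.* If $\pi$ has an atom, the chain lives on one countable recurrent class, and every transition lies on a cycle. As $H(w_1\mid x_1)=h>0$, some state is entered by two different words. Cancelling their common suffix contradicts Lemma 2.5.

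Now suppose $\alpha=0$, so that $h=\beta$. Put
$$j(s)=-\log\pi(B(x_0,2^{-s})),\qquad A=2C_1+L+2,\qquad M=10(d+1)/\beta .$$
Almost surely $j(s)\to\infty$, and $j(s)\le2s$ for large $s$. Hence $j(As)\le A^2j(s)$ holds at $s=A^i$ for a set of $i$ of lower density at least $1/2$. So there are arbitrarily large $s$ for which it holds with probability at least $1/3$. By Lemma 3.1(2), $j(As)=o(s)$ in probability.

Fix a small $\varepsilon>0$ and take such an $s$. Consider the first $n\ge Mj(As)$ with $|x_n|\le R$. With probability $1-o(1)$ this $n$ is large and at most $2Mj(As)$. Since $\sum n^{-2}<\infty$, we obtain a deterministic $n\le s$, as large as we like, and an event $\Omega$ with $\mathbb P(\Omega)\ge n^{-2}$ on which:

- (3.2) holds with errors at most $\varepsilon n$, the label is common, and $|x_n|\le R$;
- $\pi(B(x_0,2^{-As}))\ge2^{-n/M}$ and $\pi(B(x_0,2^{-s}))\le2^{-n/(2MA^2)}$.

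Call dyadic intervals of length $2^{-(2C_1+2)s}$ *cells*. On $\Omega$, the point $x_0$ lies in $O(2^{n/M})$ intervals of length $2^{-As}$. So for each of the at most $2^{(\beta+\varepsilon)n}$ words that occur, $x_n$ lies in $O(2^{n/M})$ cells.

Discard the part of $\Omega$ where the cell of $x_n$ has $\pi$-measure below $2^{-2n/M}$. By the bound on $\mathbb P(w\mid x_n)$, it has probability $O(2^{2\varepsilon n-n/M})$. On the rest, $x_0$ and $x_n$ both lie in a fixed family of $O(2^{2n/M})$ cells.

Let $X_w$ be the set of remaining starting points with word $w$. If $X_w$ does not contain $d+1$ points that are $2^{-s}$-separated, it is covered by $d$ balls of radius $2^{-s}$ centred in $X_w$. All such words together contribute at most $d\,2^{2\varepsilon n-n/(2MA^2)}$.

Any other word is determined, by (3.3), by a label and the cells of $d+1$ separated points and of their images. There are $O(2^{\beta n/10+4(d+1)n/M})=O(2^{\beta n/2})$ such words, each of probability at most $2^{-(\beta-\varepsilon)n}$.

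For small $\varepsilon$ all three contributions are exponentially small. This contradicts $\mathbb P(\Omega)\ge n^{-2}$. ∎

### 3.3. The proof of Theorem 1.3

**Lemma 3.2.** *For large $n$ we have $H([x_n]_{3C_1n}\mid x_0)\ge cn$.*

*Proof.* Given $w$, let $\mathbf X=(X_1,\dots,X_{2d+2})$ be conditionally independent copies of $x_0$, and put $Y_i=T_wX_i$. Let $Q=[S_w(0)]_{\chi n}$. By (3.1) and Lemma 3.1(1), both $H(w\mid Q)$ and $H(w\mid Q,x_0)$ equal $\beta n+o(n)$. Conditional independence gives
$$H(w\mid\mathbf X)\ge H(w\mid Q)-(2d+2)\,I(w;x_0\mid Q)=\beta n-o(n).$$

By Lemma 3.1(4) and $\alpha>0$, the $Y_i$ are $2^{-n}$-separated with probability $1-o(1)$. By Markov's inequality, with probability at least $1-\beta/(5L)-o(1)$, at least $d+1$ of the trajectories have a common label and end in $[-R,R]$. In that case (3.3) shows that $\mathbf X$ and the digits $[Y_i]_{3C_1n}$ leave $O(2^{\beta n/10})$ possibilities for $w$. Therefore
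$$\beta n-o(n)\le(2d+2)\,H([x_n]_{3C_1n}\mid x_0)+\beta n/10+\beta n/5 .\qquad∎$$

Write $H_m(U)=H(\lfloor2^mU\rfloor)$. For $U\in[0,1)$, let $e_i(U)$ be the entropy of the conditional law of $[U]_{i+k}$ given $[U]_i$, divided by $k$. It is a function of $[U]_i$.

**Inverse theorem** ([7, Theorem 2.7]). *For $\varepsilon>0$ and $k\ge1$ there is $\delta>0$ such that the following holds for large $m$. Let $U,V\in[0,1)$ be independent with $H_m(U+V)<H_m(U)+\delta m$. Then all but $\varepsilon m$ of the indices $i\le m$ satisfy*
$$\mathbb P(e_i(U)>1-\varepsilon)>1-\varepsilon\quad\text{or}\quad\mathbb P(e_i(V)<\varepsilon)>1-\varepsilon .$$

Put $u(U)=\frac1m\sum_{i\le m}\mathbb P(e_i(U)>1-\varepsilon)$. We always have $H_m(V)=\sum_{i\le m}\mathbb Ee_i(V)+O(k)$ and $H_m(U+V)\ge H_m(U)-O(1)$. So for $\varepsilon<1/2$, large $m$ and all independent $U,V$,
$$H_m(U+V)-H_m(U)\ge\delta\big(H_m(V)-2m\,u(U)-4\varepsilon m\big)-O(1). \tag{3.4}$$

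*Proof of Theorem 1.3.* Suppose $\alpha<1$. We choose $\varepsilon$, $k$, $m$,⁠ $n$ in this order.

Take an integer $s_0=\chi n+o(n)$ with $s_0\ge\chi n$, and an event of probability $1-o(1)$ on which
$$|x_0|,|x_n|\le n,\qquad 2^{\chi n-o(n)}\le T_w'(x_0)\le2^{s_0-\sqrt n}.$$
Let $D$ be $T_w'(x_0)$ rounded down to a power of $1+2^{-m}$. Let $\mathcal D=(D,\lfloor x_0\rfloor,\lfloor x_n\rfloor)$ on this event, and a blank symbol off it. Then $H(\mathcal D)=o(n)$. The complement of the event changes the entropies of $m$ digits below by $o(1)$, and we ignore it.

Put $Y=x_n/D$. For $s_0\le s<s_0+3C_1n$, let
$$U_s=\{2^sx_0\},\qquad V_s=2^sD^{-1}T_w(2^{-s}\lfloor2^sx_0\rfloor),\qquad\mathcal G_s=(\mathcal D,[x_0]_s,\lfloor V_s\rfloor).$$
By (2.3),
$$2^sY=U_s+V_s+O(2^{-m}). \tag{3.5}$$
Write $\langle\cdot\rangle$ for the average over these $s$. We use the chain rule four times; the $O(1)$ terms do not depend on $m$.

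Lemma 3.1(3) gives
$$\langle H([U_s]_m\mid[x_0]_s)\rangle=\alpha m+o(1).$$
Together with (3.5) it also gives
$$\langle H_m(U_s+V_s\mid\mathcal G_s)\rangle\le\langle H([Y]_{s+m}\mid[Y]_s,\mathcal D)\rangle+O(1)=\alpha m+O(1).$$
Lemma 3.2 and (3.5) give
$$\langle H_m(V_s\mid\mathcal G_s)\rangle\ge\langle H([Y]_{s+m}\mid[Y]_s,x_0,\mathcal D)\rangle-O(1)\ge c'm-O(1),$$
where $c'>0$ depends only on the chain. Finally, Lemma 3.1(1) gives
$$\langle I([U_s]_m;w,\mathcal D\mid[x_0]_s)\rangle\le\tfrac mn\big(H(w\mid[x_0]_{s_0})-\beta n+H(\mathcal D)\big)=o(1).$$

Both $V_s$ and $\mathcal G_s$ are functions of $(w,\mathcal D,[x_0]_s)$. By the last estimate and Pinsker's inequality, we may resample $U_s$ from its law given $[x_0]_s$ at a cost of $o(1)$ in the first three estimates. Then $U_s$ and $V_s$ are independent given $\mathcal G_s$.

Take $\varepsilon<\min\{c'/7,(1-\alpha)/2\}$. By Lemma 3.1(5), for large $k$ the average of $u(U_s)$ over $s$ and $\mathcal G_s$ is at most $\varepsilon$. Averaging (3.4) yields
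$$O(1)\ge\delta(c'-6\varepsilon)m,$$
which is false for large $m$. ∎

## 4. Counting unpolarized words

By Lemma 2.1, Theorem 1.1 is equivalent to the statement that $\frac1n\log\mathcal N_n\to\log2\rho$ uniformly on $W$.

### 4.1. The upper bound

**Proposition 4.1.** *We have $\bar\beta:=\limsup\frac1n\log\sup_x\mathcal N_n(x)\le\log2\rho$.*

*Proof.* Take a maximizing $x$, and choose uniformly among the words counted by $\mathcal N_n(x)$. Let $\nu_n$ be the average over $k\le n$ of the laws of $(z_{k-1},w_k)$ on $[0,1]\times\{0,1\}$. By the chain rule and concavity,
$$\log\mathcal N_n(x)\le nH_{\nu_n}(w\mid z).$$
Conditional entropy is upper semicontinuous. So some limit point $\nu$ is stationary and has $H_\nu(w\mid z)\ge\bar\beta$.

The endpoints carry no entropy. By (2.1), each step lowers $|x|$ by at most $\ln3$, while a zero applied at $x\le-R$ raises it by at least $R$. Our orbits end in $W$, so such zeros have frequency $O(1/R)$. Thus $w=1$ almost surely on $\{z=0\}$, and similarly $w=0$ on $\{z=1\}$.

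If $\bar\beta>\log2\rho$, some ergodic component is therefore a stationary chain on $\mathbb R$ with $\beta>\log2\rho$. Theorem 1.3 gives $h-\chi=\beta$. But (3.1) and (3.2) give
$$2^n\max\mathcal L^n1\ge\sum_{|w|=n}S_w'(0)\ge2^{(h-\chi)n-o(n)},$$
a contradiction. ∎

### 4.2. An absolutely continuous subsystem

For the lower bound we need a large set of points with many words.

**Proposition 4.2.** *Let $0<\beta_1<\log2\rho$. Then $\liminf\frac1n\log\mathcal N_n(x)\ge\beta_1$ for Lebesgue almost every $x$.*

We first construct a set $\mathcal A$ of words of a common length $\ell$, and a number $c_0\in(0,1]$. With $\lambda=\min_{a\in\mathcal A}\min_WS_a'$, they will satisfy:

- $S_aW\subset W$ and $\|S_a'\|\le c_0/32$ for all $a\in\mathcal A$;
- $|\mathcal A|\lambda\ge2^{\beta_1\ell}$;
- two words $a_\pm\in\mathcal A$ have disjoint images of $W$, and $\Xi_{a_+}-\Xi_{a_-}\ge c_0$ on $W$.

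On $W$ we have $\Xi_{0^k}\ge\Xi_0\ge2c_0$ for some $c_0$. As $x\to+\infty$, $\Xi_{1^j}(x)\to0$ and $S'_{1^j}(x)\to2^{-j}$. So we can fix $j$ and then $k$ such that every word ending in $1^j0^k$ has $\Xi\ge c_0$ on $W$.

By Lemma 2.2, for suitable large $n$ there is a set of words $u$ of length $n$ with $|S_u(0)|\le R$, whose derivatives $S_u'(0)$ agree within a factor $2$ and have sum $(2\rho)^{n-o(n)}$. The contraction $S_{01}$ fixes $\ln\frac{1+\sqrt5}2$. So for a fixed large $i$, the words $(01)^iu1^j0^k$ map $W$ into $[\frac14,\frac34]$ with small derivative. Let $\mathcal A$ consist of these words, together with one of them with all letters exchanged.

For the rest of this subsection, constants may depend on $\mathcal A$, and random words are uniform. A short interval misses $S_{a_+}W$ or $S_{a_-}W$. By induction, for $y\in W$, any interval $J$ and random $v\in\mathcal A^n$,
$$\mathbb P(S_vy\in J)\le C(|J|+\lambda^n)^c. \tag{4.1}$$

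**Lemma 4.1.** *Let $y\in W$, let $v\in\mathcal A^m$ be random, and let $I,J$ be intervals of length $\eta\in[e^{-m^{1/3}},1]$. Then*
$$\mathbb P(S_vy\in I,\ \ln S_v'(y)\in J)\le C\eta\,\mathbb P(S_vy\in3I)+C\eta^3 .$$

*Proof.* Let $\mathcal L_bF=\mathbb E_a[(S_a')^{ib}F\circ S_a]$ on $W$. Then
$$\operatorname{Lip}(\mathcal L_bF)\le|b|\,\|F\|+\tfrac12\operatorname{Lip}F.$$
For $|b|\ge1$ put $\|F\|_b=\max\{\|F\|,\operatorname{Lip}F/(4|b|)\}$, and suppose $\|F\|_b\le1$.

Let $F_\pm=(S_{a_\pm}')^{ib}F\circ S_{a_\pm}$. Then $F_+\overline{F_-}=e^{ib\Theta}G$, with $c_0\le\Theta'\le2$ and $\operatorname{Lip}G\le c_0|b|/4$. For small $\varepsilon$, consider $X=\{|F_+\overline{F_-}-1|\le\varepsilon\}$. Two points of $X$ within $1/|b|$ of each other are within $C\varepsilon/|b|$. Off $X$ we have $|F_++F_-|^2\le4-\varepsilon^2$, so $|\mathcal L_bF|\le1-c\varepsilon^2$.

Take $v\in\mathcal A^k$ with $k=\log|b|+O(1)$, and condition on its shortest prefix $v'$ with $|S_{v'}W|\le1/|b|$. For a fixed small $\varepsilon$, (4.1) gives $\mathbb P(S_vy\in X)\le\frac12$ for all $y\in W$. Hence $\|\mathcal L_b^{k+1}F\|_b\le1-c$.

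Now take $1_I\le F\le1_{3I}$ with $\operatorname{Lip}F\le1/\eta$. After $\lceil\log(1/\eta)\rceil$ iterations its $b$-norm is at most $1$. So for $1\le|b|\le1/\eta$,
$$\|\mathcal L_b^mF\|\le Ce^{-cm/\log(2/\eta)}\le C\eta^3 .$$
Majorize $1_J$ by a Fejér kernel whose Fourier transform is $O(\eta)$ and supported in $|b|\le1/\eta$. The probability in question is then at most $C\eta\int_{|b|\le1/\eta}|\mathcal L_b^mF(y)|\,db$. For $|b|\le1$ use $|\mathcal L_b^mF|\le\mathcal L_0^mF$. ∎

Lemma 2.4 with $R=\ell+1$ applies to any two distinct words in $\mathcal A^n$. Let $d$ be the resulting integer, and fix distinct points $y_0,\dots,y_d\in W$. Then $\|f\|\le C\max_i|f(y_i)|$ for $f=S_u-S_{u'}$. Put
$$\Delta(u,u')=\|S_u-S_{u'}\|/S_u'(0).$$
With independent uniform shifts $\omega,\omega_0,\dots,\omega_d\in[0,1)$, define the *$r$-class* of $u$ by the integers
$$p=\lfloor\omega-\log S_u'(0)\rfloor,\qquad\lfloor\omega_i+2^pS_u(y_i)/r\rfloor\quad(0\le i\le d).$$
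Words in the same class have $\Delta\le Cr$. The next lemma says that they are rarely much closer.

**Lemma 4.2.** *There are $r_0>0$ and an integer $K$ with the following property. Let $m$ be large, $n=Km$ and $\lambda^{3m}\le r\le r_0$. Let $u\in\mathcal A^n$ be random, and let $u'$ be uniform in its $r$-class. Then for $0<\varepsilon<1$,*
$$\mathbb P(\Delta(u,u')\le\varepsilon r)\le Cm^3\varepsilon^c+e^{-m}.$$

*Proof.* Let $M(u,r)$ count the words $u'\ne u$ with $\Delta(u,u')\le r$. We claim that for all $r\le r_0$,
$$\mathbb P\big(M(u,\varepsilon r)>\varepsilon^cM(u,r)\big)\le Cn^3\varepsilon^c. \tag{4.2}$$

Fix integers $k,p$ and put $t=r2^{-p}$. Consider words $u=u_0v$ with $v\in\mathcal A^k$ and $2^{-p}\le S_u'(0)<2^{1-p}$. The words whose longest common suffix with $u$ is $v$ correspond to a family of functions $f=S_{u_0'}-S_{u_0}$ that depends only on $u_0$. If $r_0$ is small, Lemma 2.4(1) gives $\|f\|>t$.

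Let $\mathcal F_j$ consist of those $f$ for which $j$ is the first index with $\|f\circ S_{v_1\cdots v_j}\|\le t$. These families are disjoint, and all their members are counted in $M(u,r)$. Any $f$ counted in $M(u,\varepsilon r)$ lies in one of them and has $\|f\circ S_v\|\le2\varepsilon t$; here we may assume $\varepsilon<1/2$.

For $f\in\mathcal F_j$, Lemma 2.4(2) gives $\|f\circ S_{v_1\cdots v_j}\|\ge ct$. Condition on $u_0v_1\cdots v_j$, which determines $\mathcal F_j$. By Lemma 2.4(2) and (4.1), the event $\|f\circ S_v\|\le2\varepsilon t$ has probability at most $C\varepsilon^{2c}$. By Markov's inequality, outside probability $C\varepsilon^c$ it occurs for at most a fraction $\varepsilon^c$ of $\mathcal F_j$. A union bound over the $O(n^3)$ triples $(k,p,j)$ proves (4.2).

Because of the shifts, with probability $1-O(\sqrt\varepsilon)$ the class of $u$ contains all words counted by $M(u,\sqrt\varepsilon r)$. Applying (4.2) to the radii $\varepsilon r$ and $\sqrt\varepsilon r$ handles the case $u'\ne u$. There are at most $Cn\lambda^{-n}r^{-d-1}$ classes, so
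$$\mathbb P(u'=u)\le Cn(|\mathcal A|\lambda)^{-n}r^{-d-1}\le e^{-m}$$
when $K$ is large. ∎

Let $\mathcal MF=\mathbb E_a(S_a)_*F$, where the star denotes the push-forward of a density. This operator is a contraction of $L^1(\mathbb R)$. Call $A(t)=y+\sigma t$ *$m$-admissible* if $y\in W$ and $\lambda^m\le\sigma\le1$.

**Lemma 4.3.** *There is $\delta>0$ such that the following holds for large $m$ and every $m$-admissible $A$ of slope $\sigma$. There are a random $(K+2)m$-admissible map $\tilde A$ of slope at most $\sigma$, and a random probability measure $\vartheta$ on $[-C,C]$, such that*
$$\big\|\mathcal M^{(K+1)m}A_*F-\mathbb E\,\tilde A_*(F*\vartheta)\big\|_1\le C_B\,\sigma\operatorname{Lip}F$$
*for every $F$ supported in $[-B,B]$, and*
$$\mathbb E|\hat\vartheta(\xi)|^2\le Cm^4(1+|\xi|)^{-\delta}\qquad\text{for }|\xi|\le e^{m^{1/4}}.$$

*Proof.* Write the random word as $uv$, with $u\in\mathcal A^{Km}$ and $v\in\mathcal A^m$. Let $q$ be the integer with $s:=2^{-q}/S_v'(y)\in(\frac12,1]$. Put $r=r_0\sigma2^{-q}$, and let $\bar u$ be the first word in the $r$-class of $u$. Define
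$$\tilde A(t)=S_{\bar uv}(y)+\sigma S_{\bar uv}'(y)\,t,\qquad g_u=\frac{S_u-S_{\bar u}}{\sigma2^{-q}S_{\bar u}'}.$$
By Lemma 2.4(1), $\|g_u\|+\|g_u'\|\le C$. By (2.3), the map $\tilde A^{-1}S_{uv}A$ is $C_B\sigma$-close in $C^1[-B,B]$ to translation by $s\,g_u(S_vy)$. Let $\vartheta$ be the law of this translation given $v$, the shifts and the class. The first estimate follows.

For the second, let $|\xi|\ge1$ and fix one of the $O(m)$ values of $q$. Use the classes belonging to this value, which are independent of $v$. Put
$$G(x,s)=\mathbb E\,\big|\mathbb E[e^{i\xi sg_u(x)}\mid\text{shifts, class}]\big|^2 .$$
This function is non-negative and $C|\xi|$-Lipschitz for $x\in W$ and $|s|\le2$. By Lemma 4.1 with $\eta=\xi^{-2}$, the contribution of $q$ to $\mathbb E|\hat\vartheta(\xi)|^2$ is at most
$$C\,\mathbb E\int_{\mathbb R}e^{-s^2/2}G(S_vy,s)\,ds+\frac C{|\xi|}
=C\,\mathbb E\exp\Big(-\tfrac12\xi^2\,|(g_u-g_{u'})(S_vy)|^2\Big)+\frac C{|\xi|},$$
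where $u'$ is uniform in the class of $u$.

By Lemma 4.2, we have $\Delta(u,u')>|\xi|^{-1/4}r$ outside probability $Cm^3|\xi|^{-c}$. In that case Lemma 2.4(2) and (4.1) give $|(g_u-g_{u'})(S_vy)|>|\xi|^{-1/2}$ outside probability $C|\xi|^{-c}$. Summing over $q$ finishes the proof. ∎

*Proof of Proposition 4.2.* Let $\psi$ be Lipschitz, supported in $W$, with integral zero. For large $m$ put $k=\lfloor m^{1/5}\rfloor$ and $f=\mathcal M^k\psi$. Then $\operatorname{Lip}f\le C\lambda^{-2k}$, and $|\int fg|\le C2^{-k}\operatorname{Lip}g$ for Lipschitz $g$.

For $w\in\mathcal A^m$ let $A_w(t)=S_w(0)+S_w'(0)t$ and $F_w=(A_w^{-1}S_w)_*f$. Then $\mathcal M^mf=\mathbb E(A_w)_*F_w$. The slopes of the $A_w$ are at most $2^{-m}$, the supports of the $F_w$ are uniformly bounded, and
$$|\hat F_w(\xi)|\le C2^{-k}|\xi|,\qquad\operatorname{Lip}F_w\le C\lambda^{-2k}.$$

Apply Lemma 4.3 successively $J=\lceil4/\delta\rceil$ times, with parameters $(K+2)^jm$ for $0\le j<J$. Its bounds are uniform in $A$, so they multiply under successive conditioning. The resulting functions still have bounded support. The Cauchy–Schwarz inequality and Plancherel's theorem give
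$$\|\mathcal M^{(K+2)^Jm}f\|_1\le C2^{-m}\lambda^{-2k}+C\Big(\int\mathbb E\,|\hat F_w|^2\prod_{j<J}|\hat\vartheta_j|^2\,d\xi\Big)^{1/2}.$$
Split the integral at $|\xi|=e^{m^{1/4}}$. The last term is at most $Cm^{2J}2^{-k}+C\lambda^{-2k}e^{-m^{1/4}}$. Hence $\sum_n\|\mathcal M^n\psi\|_1<\infty$.

Take $\psi=\mathcal M\psi_0-\psi_0$, with $\psi_0$ a Lipschitz probability density supported in $W$. Then $\mathcal M^n\psi_0$ converges almost everywhere to a probability density. Also
$$\mathcal M^n\psi_0\le C(|\mathcal A|\lambda)^{-n}\mathcal N_{n\ell}.$$
Together with Lemma 2.1, this shows that the set $X$ of points satisfying the proposition meets $W$ in positive measure.

We have $S_wX\subset X$ for all $w$. By Lemma 2.1, every point has an orbit that visits $W$ infinitely often, and so lies in arbitrarily short intervals $S_wW$. By (2.3), $X$ fills a fixed proportion of these intervals. Thus the complement of $X$ has no density points. ∎

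### 4.3. The proof of Theorem 1.1

It remains to prove the lower bound at every point. We use Theorem 1.3 to show that a suitable chain cannot linger among the points with few words.

Fix $0<\beta_2<\log2\rho$ and let $L$ be large. In this subsection constants do not depend on $L$. Count the words of length $L$ with $|T_wx|\le\frac12$. Repeated use of Lemma 2.1 with two disjoint targets gives at least $2^{cL}$ of them for every $x\in W$. By Proposition 4.2, there are at least $2^{(\beta_2+c)L}$ outside a set of measure $\varepsilon_L\to0$.

Discard the words with fewer than $c'L$ runs; for small $c'$ they are negligible in both counts. Keep the most popular dyadic size of $T_w'(x)$. By (2.2) and (2.3), each $x\in W$ then lies in a closed dyadic interval $I\subset W$ carrying $M_I$ words with
$$T_wI\subset W,\qquad T_w'\asymp1/|I|\text{ on }I,\qquad2^{-L-3}\le|I|\le\delta:=2^{-cL}.$$
Off the exceptional set we take $M_I=\lceil2^{\beta_2L}\rceil$ and call $I$ *good*. Otherwise we take $M_I=2$ and call $I$ *bad*.

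Keep only the maximal intervals of each kind. Almost every point then lies in at most two intervals. Let $B$ be the part of $W$ not covered by good intervals. Up to endpoints it is a union of dyadic intervals of length $2^{-L-3}$, and $|B|\le\varepsilon_L$.

Define a Markov chain on $W$ as follows. At $x$, select by a fixed rule an interval $I$ containing $x$, good if possible. Then apply one of its words, chosen uniformly. If $I_1,I_2,\dots$ are the selected intervals, computing the entropy of the path gives
$$\log\mathcal N_{nL}(x)\ge\sum_{i\le n}\mathbb E_x\log M_{I_i}. \tag{4.3}$$

Take any sequence of starting points, with $n\to\infty$, and any weak limit of the time averages of the law of (point, interval, word). The limit defines a stationary chain of step $L$, with some marginal $\pi$. Its transition entropy is at least $1$ at almost every point. So Theorem 1.3 applies to almost all its ergodic components. Hence the endpoints of the intervals are $\pi$-null, the limit follows the same selection rule, and $h=\beta+\chi$. By (4.3), it suffices to show that $\pi(B)\to0$ as $L\to\infty$, uniformly over such limits.

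Fix $k$, independent of $L$, with $\delta^k\le2^{-L-3}$. Give a path $\mathbf a=(I_i,w_i)_{i\le k}$ the weight
$$\Lambda(\mathbf a)=\prod_{i\le k}|I_i|/M_{I_i}.$$
The total weight is at most $4^k$. Since $H(\mathbf a)\ge kh=k(\beta+\chi)$, we have
$$\sum_{\mathbf a}\mathbb P(\mathbf a)\log\frac{\mathbb P(\mathbf a)}{\Lambda(\mathbf a)}\le C. \tag{4.4}$$

Let $\Lambda_j(J)$ be the total weight of the paths of length $j$ that can start in an interval $J$. Then $\Lambda_0=1$ and
$$\Lambda_j(J)\le\sum_{I\cap J\ne\emptyset}\frac{|I|}{M_I}\sum_w\Lambda_{j-1}\big(T_w(I\cap J)\big).$$
The intervals meeting $J$ have total length at most $2|J|+4\delta$. Induction therefore gives $\Lambda_j(J)\le C^j(|J|+\delta^j)$. So the paths of length $k$ that can start in $B$ have weight at most $C\varepsilon_L$.

The log-sum inequality and (4.4) now give
$$\pi(B)\log\frac1{C\varepsilon_L}\le C.$$
Thus $\pi(B)\to0$. Lemma 2.1 extends the resulting bound from multiples of $L$ to all lengths. Letting $\beta_2\uparrow\log2\rho$ and using Proposition 4.1 proves Theorem 1.1. ∎

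## 5. Further results and final remarks

### 5.1. Proof of Theorem 1.2

Let $x_n$ be $Z_n$ in the coordinate $x$. Since $\mathbb EZ_n=z$, for $Y\ge0$ we have
$$g(Y):=1-z-\mathbb P(x_n<-Y)=\mathbb E[1-Z_n;\,x_n\ge-Y]-\mathbb E[Z_n;\,x_n<-Y].$$
Therefore
$$\tfrac12\mathbb P(-Y\le x_n\le0)-e^{-Y}\le g(Y)\le\mathbb P(|x_n|\le Y)+e^{-Y}. \tag{5.1}$$

*Upper bounds on the gap.* Let $U(x)=(1+|x|)^{-t}$ with $0\le t\le\gamma$. By (2.1),
$$\frac{U(T_0x)+U(T_1x)}{2U(x)}\to\theta(t)\qquad\text{as }|x|\to\infty.$$
So for each $\varepsilon>0$ there is a compact set $K$ with
$$\mathbb EU(x_{n+1})\le(\theta(t)+\varepsilon)\,\mathbb EU(x_n)+\mathbb P(x_n\in K).$$
As $\theta(t)\ge\rho$, Theorem 1.1 gives
$$\mathbb P(|x_n|\le Y)\le(1+Y)^t\,\theta(t)^n\,2^{o(n)}.$$
For a target error probability $p$, take $Y=\ln(N/p)$ and use the labels with $x_n<-Y$. The union bound and (5.1) give both upper bounds.

*Lower bound in (1).* Let $X$ count the outputs in $A$ that equal $1$. Changing one input changes exactly one output, so $\operatorname{Var}X\le N$ by the Efron–Stein inequality. If $\mathbb P(X=0)\ge1-p$, Chebyshev's inequality gives $\mathbb EX\le C\sqrt N$. Hence
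$$1-z-\frac{|A|}N=\frac1N\sum_{w\notin A}(1-t_w(z))-\frac{\mathbb EX}N\ge\mathbb E\min(Z_n,1-Z_n)-\frac{2\,\mathbb EX}N .$$
Theorem 1.1 finishes the proof, because $\rho>2^{-1/2}$.

*Lower bound in (2).* Every $w\in A$ has $t_w(z)\le e^{-N^\kappa}$. So for large $n$ the gap is at least $g(N^\kappa/2)$.

Let $t$ attain the maximum defining $E(\kappa)$, and put $q=2^{-t}/(1+2^{-t})$. Either $q=\kappa$, or $q>\kappa$ and $\theta(t)=\rho$. Put $k=\kappa n/q\le n$, and consider words with three consecutive parts:

1. $n-k+O(1)$ letters leading into $[-2,-1]$;
2. $O(\log n)$ zeros leading into $[-Cn,-2n]$;
3. the remaining $k-O(\log n)$ letters, of which exactly $\lfloor\kappa n-C\log n\rfloor$ are zeros, in any order.

By (2.1), all these words end in $[-N^\kappa/2,0]$. By Theorem 1.1 and Stirling's formula, their total probability is
$$\rho^{\,n-k}\big(\theta(t)2^{tq}\big)^k\,2^{o(n)}=\theta(t)^n\,2^{\kappa tn+o(n)}=N^{-E(\kappa)+o(1)}.$$
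Now apply (5.1). ∎

### 5.2. Final remarks

The function $E$ changes character at $\kappa_c=1-1/(2\rho)$. Below $\kappa_c$ it equals $1/\mu-\gamma\kappa$, and the words that attain the lower bound stay unpolarized for a positive fraction of the time. Above $\kappa_c$ it equals one minus the binary entropy of $\kappa$, and a single excursion attains it. The numerical value of $\mu$ from [2] corresponds to $\gamma\approx0.617$ and $\kappa_c\approx0.395$.

Theorem 1.1 identifies the exponential rate only. The scaling assumption of [3] asserts more, namely that $\rho^{-n}p_n(z,a,b)$ has a positive finite limit for every $z$. We do not prove this, and our compactness arguments give no bound on the subexponential factor.

Lemmas 2.1, 2.3 and 2.5 use the specific form of $t_0$ and $t_1$, so other polarization kernels would need separate arguments. For channels other than erasure channels the polarization process is not one-dimensional, and the method does not apply as it stands.
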